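\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{corollary}[proposition]{Corollary}

\def\BN{\mathbb N}
\def\BZ{\mathbb Z}
\def\BQ{\mathbb Q}
\def\BR{\mathbb R}
\def\a{\alpha}
\def\b{\beta}
\def\l{\lambda}
\def\w{\omega}
\def\calS{\mathcal S}

\begin{document}

\title[The Newton polytope of a recurrent sequence]{The Newton polytope of a
recurrent sequence of polynomials via geometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Garoufalidis: the Newton polytopes of a
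recurrent sequence of Laurent polynomials are eventually quasi-linear. The
proof compares the geometric series expansions of the generating function and
treats any number of variables at once. Like the original, it uses the
Lech-Mahler-Skolem theorem. It needs no algebraic functions, Puiseux
expansions or support functions, and it avoids a step of the original
argument that fails in two or more variables.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec.intro}

\subsection{Recurrent sequences in topology}
\label{sub.rec}

Filling one cusp of a link complement along the slopes $-1/n$ produces a
family of 3-manifolds whose invariants are often governed by a linear
recursion in $n$. Garoufalidis \cite{Ga1} studied this phenomenon for quantum
invariants and for the $A$-polynomial, and Garoufalidis-Mattman \cite{GM}
worked out the $(-2,3,3+2n)$ pretzel knots. Since the Newton polygon of the
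$A$-polynomial detects boundary slopes, one wants to know how Newton polytopes
behave under such a recursion.

Throughout, $K$ is a field of characteristic zero, $x=(x_1,\dots,x_r)$ and
$\BN=\{0,1,2,\dots\}$.

\begin{definition}
\label{def.rec}
A sequence $(R_n)_{n\in\BN}$ in
$K[x^{\pm1}]=K[x_1^{\pm1},\dots,x_r^{\pm1}]$ is {\em recurrent} if
\begin{equation}
\label{eq.rec}
c_0R_n+c_1R_{n+1}+\dots+c_dR_{n+d}=0 \qquad (n\in\BN)
\end{equation}
for some $c_0,\dots,c_d\in K(x)$, independent of $n$, with $c_d\neq0$.
\end{definition}

\subsection{The Newton polytopes of a recurrent sequence}
\label{sub.newton}

The {\em Newton polytope} $N_n$ of $R_n$ is the convex hull of its exponents,
and is empty if $R_n=0$. A sequence of polytopes is {\em quasi-linear} if its
vertices are affine functions of $n$ on each residue class of some modulus.
For $K=\BQ$ and $R_n\neq 0$, the following is the main theorem of \cite{Ga1},
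where it is numbered 1.3.

\begin{theorem}
\label{thm.1}
The Newton polytopes $N_n$ of a recurrent sequence $R_n\in K[x^{\pm1}]$ are
eventually quasi-linear. That is, there are an integer $M\geq1$ and, for each
residue class $\rho$ modulo $M$, a finite set
$V_\rho\subset\BQ^r\times\BQ^r$, such that for all large $n\in\rho$ the set
of vertices of $N_n$ is
$$
\{nv+\a \mid (v,\a)\in V_\rho\}.
$$
\end{theorem}

\begin{remark}
\label{rem.statement}
The statement in \cite{Ga1} says ``holonomic''. Constant coefficients are
meant, as one sees from the abstract and the proof there, and from the
restatement in \cite[Def.1.1, Thm.1.2]{GM}. For a sequence indexed by $\BZ$,
apply Theorem \ref{thm.1} to $(R_n)$ and to $(R_{-n})$; this covers all but
finitely many integers. The two ends need separate formulas in general:
$(x^{2n+1}-1)/(x-1)$ has $N_n=[0,2n]$ for $n\geq0$ and $N_n=[2n+1,-1]$ for
$n<0$.
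\end{remark}

\begin{remark}
\label{rem.LMS}
For $R_n=1+a_nx_1$ with $a_n\in K$ recurrent, Theorem \ref{thm.1} is the
Lech-Mahler-Skolem (LMS) theorem. So every proof must use that theorem or
reprove it. As in \cite{Ga1}, we apply it only to sequences of scalars. All
our other tools are elementary.
\end{remark}

\subsection{Roots versus geometric series}
\label{sub.compare}

The argument of \cite{Ga1} has two stages. For $r=1$, it expands the
characteristic roots of \eqref{eq.rec} in Puiseux series, raises them to the
$n$-th power, and applies the LMS theorem to the coefficients. This case also
follows from the theory of $q$-difference equations in \cite{Ga2}. For
$r\geq2$, it specializes to one variable along a weight $\w$, constructs a
tropical fan, and recovers $N_n$ from its support function. We know of no
other treatment of $r\geq2$.

The second stage asserts that the facet normals of $N_n$ lie in a finite set
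independent of $n$. This fails for the recurrent sequence
$$
R_n=1+x_1^nx_2^2+x_1^{2n}x_2^3,
$$
whose Newton triangle has a side of direction $(n,2)$. The reason is that the
meaning of ``$n$ large'' in the first stage depends on $\w$. In this example,
no fixed $\w\neq0$ is extremal at the vertex $(n,2)$ for all large $n$.

We never solve the characteristic equation. Instead, we expand the rational
function $\sum R_nt^n$ as a geometric series and let the weight of $t$ run
from $-\infty$ to $+\infty$. The expansion jumps finitely many times, and each
jump is computed by partial fractions in one variable. Adding the jumps gives
a formula for $R_n$ (Proposition \ref{prop.exp}) that serves a whole cone of
weights $\w$. Finitely many cones suffice, and this supplies the uniformity
in $\w$.

\subsection{Acknowledgment of earlier ideas}
\label{sub.credit}

For $r=1$, the shape of formula \eqref{eq.exp} below, and the use of the LMS
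theorem with one modulus for all its coefficients, are due to Garoufalidis
\cite{Ga1,Ga2}. Expanding a rational function at a vertex of the Newton
polytope of its denominator is classical \cite[Ch.6]{GKZ}; for the regrouping
along an edge, see for instance \cite[Sec.3]{CDR}. The comparison of the
expansions at $0$ and $\infty$ is the reciprocity of \cite[Sec.4.2]{St}, and
adding up jumps is the usual method of wall-crossing, as in \cite{BV}. Our
jumps follow a monotone edge path of the kind that McDonald \cite{Mc} uses to
expand the roots of a polynomial in several variables. Dickson's lemma is a
standard tool for series supported in cones \cite{AK}, and stabilization
statements like Lemma \ref{lem.FM} are familiar from parametric polytopes
\cite{CW,CLS}. What we add is the derivation of \eqref{eq.exp} from the
generating function, and its use for all weights at once.

\section{Proof of Theorem \ref{thm.1}}
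\label{sec.proof}

We may assume that $K$ is algebraically closed and, after clearing
denominators, that all $c_k$ lie in $K[x^{\pm1}]$.

\subsection{Power sums and linear inequalities}
\label{sub.tools}

A {\em power sum} with roots in a finite set $\Lambda\subset K^*$ is a
function $a(n)=\sum_{\l\in\Lambda}A_\l(n)\l^n$ of $n\in\BN$, where the $A_\l$
are polynomials over $K$, possibly zero.

\begin{theorem}[Lech-Mahler-Skolem; see \cite{Le,EPSW}]
\label{thm.LMS}
A power sum with infinitely many zeros vanishes on an infinite arithmetic
progression.
\end{theorem}

\begin{corollary}
\label{cor.LMS}
Given $\Lambda$, there is $M\geq1$ such that on each residue class modulo $M$,
every power sum with roots in $\Lambda$ vanishes identically or has finitely
many zeros.
\end{corollary}

\begin{proof}
Choose $M$ so that $(\l/\l')^M=1$ whenever $\l,\l'\in\Lambda$ and $\l/\l'$ is
a root of unity. Write $a(Mm+i)=\sum_\mu B_\mu(m)\mu^m$, where $\mu$ runs over
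the distinct values of $\l^M$. For every $k\geq1$ the $\mu^k$ are still
distinct. So if this sum vanishes on a progression of difference $k$, then
every polynomial $B_\mu$ is zero, by the linear independence of the sequences
$m^j\mu^{km}$.
\end{proof}

We also use {\em Dickson's lemma} \cite{Di}: every $S\subset\BN^k$ has a
finite subset $L$ with $S\subset L+\BN^k$. Our last tool is Fourier-Motzkin
elimination, in the following form.

\begin{lemma}
\label{lem.FM}
Let $u_1,\dots,u_k\in\BR[n]^r$. For large $n$, the existence of $\w\in\BR^r$
with $\w\cdot u_i(n)>0$ for all $i$ does not depend on $n$.
\end{lemma}

\begin{proof}
For large $n$ the coefficients of $\w_r$ have constant signs, so each
inequality is a lower bound for $\w_r$, an upper bound, or free of $\w_r$.
Eliminate $\w_r$ by requiring each lower bound to be less than each upper
bound, and clear denominators. This gives a system of the same kind in $r-1$
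unknowns. Induct; the case $r=0$ is trivial.
\end{proof}

\subsection{The expansions of the generating function}
\label{sub.exp}

Put
$$
F=\sum_{n\geq0}R_nt^n, \qquad Q=\sum_{k=0}^dc_kt^{d-k}, \qquad P=QF.
$$
By \eqref{eq.rec}, $P$ is a polynomial in $t$ of degree less than $d$. From
now on we allow the exponents of $x$ to lie in $\BQ^r$. Let $V$ be the finite
set of {\em slopes} $(\a-\a')/(j-j')$, where $x^\a t^j$ and $x^{\a'}t^{j'}$
occur in $Q$ and $j\neq j'$. For $v\in V$, write $Q$ in terms of $x$ and
$z=x^vt$:
\begin{equation}
\label{eq.Q}
Q=\sum_{\b\in E_v}x^\b q_{v,\b}(z), \qquad 0\neq q_{v,\b}\in K[z],
\end{equation}
with $E_v\subset\BQ^r$ finite. Let $\Lambda$ be the finite set of reciprocals
of the nonzero roots of all the $q_{v,\b}$.

Let $D$ be the set of nonzero differences $\b-\b'$ with $\b,\b'$ in the same
$E_v$. The hyperplanes orthogonal to the elements of $D$ cut $\BR^r$ into
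finitely many open {\em chambers}. If $C$ is a chamber and $G$ is the set of
elements of $D$ that are positive on $C$, then
$$
C=\{\w\in\BR^r \mid \w\cdot g>0 \text{ for all } g\in G\}.
$$
We write $\BN G$ for the set of $\BN$-linear combinations of elements of $G$.
Call $\w$ {\em generic} if its coordinates are linearly independent over
$\BQ$. Generic vectors are dense, and each lies in a chamber.

\begin{proposition}
\label{prop.exp}
For each chamber $C$ there are finite sets $B_v\subset\BQ^r$ and power sums
$a_{v,\a}$ with roots in $\Lambda$ such that, for all $n\geq d$,
\begin{equation}
\label{eq.exp}
R_n=\sum_{v\in V}\ \sum_{\a\in B_v+\BN G}a_{v,\a}(n)\,x^{nv+\a}.
\end{equation}
\end{proposition}

The identity is read coefficient by coefficient: each monomial receives at
most one contribution from each $v$. The example to keep in mind is
$$
1+x+\dots+x^{n-1}=\sum_{\a\geq0}x^\a-\sum_{\a\geq0}x^{n+\a}.
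$$

\begin{proof}
Fix a generic $\w\in C$. For $s\in\BR$, give $x^\a t^j$ the {\em weight}
$\w\cdot\a+sj$. Let $\calS_s$ be the ring of formal $K$-linear combinations
of monomials $x^\a t^j$, with $(\a,j)\in\BQ^r\times\BZ$, that have finitely
many terms of weight below any given bound. A polynomial $u(1-h)$ with a
unique lightest term $u$ has the inverse $u^{-1}\sum_{m\geq0}h^m$ in
$\calS_s$, and this series depends on $s$ only through $u$.

Two terms of $Q$ can have equal weight only if $s$ is one of the numbers
$s_v=-\w\cdot v$ with $v\in V$, and these numbers are distinct. For all other
$s$ we obtain an expansion $F_s=P/Q\in\calS_s$, which stays constant until
$s$ crosses some $s_v$.

\smallskip
{\em The two ends.} For $s\ll0$, the lightest term of $Q$ has maximal degree
in $t$. Then $1/Q$ has no positive powers of $t$, so $F_s$ has no powers $t^n$
with $n\geq d$.

For $s\gg0$, the lightest term of $Q$ is a term of $c_d$, so $F_s$ has no
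negative powers of $t$. In fact $F_s=F$. Otherwise, since $Q(F_s-F)=0$, the
coefficient $e\neq0$ of the lowest power of $t$ in $F_s-F$ would satisfy
$c_de=0$. This is impossible, because $e\in\calS_s$ and $c_d$ is invertible
in $\calS_s$.

Hence, for $n\geq d$, $R_n$ is the coefficient of $t^n$ in the sum of the
jumps $\sum_{v\in V}(F_{s_v+\epsilon}-F_{s_v-\epsilon})$, where $\epsilon>0$
is small.

\smallskip
{\em One jump.} Fix $v$, and note that $z=x^vt$ has weight $s-s_v$. Let $\b$
minimize $\w\cdot\b$ on $E_v$ and put $q=q_{v,\b}$. Then \eqref{eq.Q} reads
$$
Q=x^\b\bigl(q(z)-H\bigr), \qquad H=\sum_{g\in G}x^gh_g(z), \qquad h_g\in K[z].
$$
For $s=s_v\pm\epsilon$, the terms of $q$ have distinct weights and are all
lighter than the terms of $H$. So in $\calS_s$ we have
\begin{equation}
\label{eq.edge}
F_s=x^{-\b}P\sum_{m\geq0}\frac{H^m}{q(z)^{m+1}}
=\sum_{\a\in B_v+\BN G}x^\a f_\a(z),
\end{equation}
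where $B_v$ is the set of exponents of $x$ in $x^{-\b}P$, written in terms of
$x$ and $z$. Since $\w$ is positive on $G$, only finitely many $m$ contribute
to each $\a$. Thus $f_\a\in K[z,1/q]$ is a rational function, the same for
both values of $s$. In \eqref{eq.edge} it is expanded in increasing powers of
$z$ if $s>s_v$, and in decreasing powers if $s<s_v$.

By partial fractions, $f_\a$ is a linear combination of powers $z^j$ with
$j\in\BZ$ and of fractions $(1-\l z)^{-k}$ with $\l\in\Lambda$ and $k\geq1$.
The two expansions of $z^j$ agree. For $n\geq0$, the coefficient of $z^n$ in
$(1-\l z)^{-k}$ is $\binom{n+k-1}{k-1}\l^n$ in the first expansion and $0$ in
the second. So for $n\geq0$, the coefficient of $x^\a z^n=x^{nv+\a}t^n$ in the
jump at $s_v$ is a power sum $a_{v,\a}(n)$ with roots in $\Lambda$. Summing
over $v$ gives \eqref{eq.exp}.
\end{proof}

\subsection{Proof of Theorem \ref{thm.1}}
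\label{sub.end}

Take $M$ from Corollary \ref{cor.LMS}, and fix a residue class $\rho$ modulo
$M$ and a chamber $C$. Let $S_v$ be the set of $\a\in B_v+\BN G$ for which
$a_{v,\a}$ is not identically zero on $\rho$. For each $b\in B_v$, apply
Dickson's lemma to $\{m\in\BN^G \mid b+\sum_g m_gg\in S_v\}$. This gives a
finite set $L_v$ with
\begin{equation}
\label{eq.L}
L_v\subset S_v\subset L_v+\BN G.
\end{equation}
The set $L_C=\{(v,\a) \mid v\in V,\ \a\in L_v\}$ is finite. Hence, for all
large $n\in\rho$, as $(v,\a)$ runs over $L_C$,
\begin{itemize}
\item[(a)] the points $nv+\a$ are distinct, and
\item[(b)] the coefficients $a_{v,\a}(n)$ are nonzero, by Corollary
\ref{cor.LMS}.
\end{itemize}
Neither condition involves a weight.

Take such an $n\geq d$ and any generic $\w\in C$. If $L_C$ is empty, then
$R_n=0$. Otherwise, let $nv+\a$ be the point in (a) of least $\w$-weight. By
(a) and \eqref{eq.L}, every other nonzero summand of \eqref{eq.exp} is
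strictly heavier. By (b), $nv+\a$ is therefore the lightest exponent of $R_n$.

The vertices of $N_n$ are exactly the lightest exponents of $R_n$ for the
various generic $\w$, and there are finitely many chambers. So for all large
$n\in\rho$, the vertices are the points $nv+\a$, with $C$ a chamber and
$(v,\a)\in L_C$, for which the system
$$
\w\in C, \qquad \w\cdot(nv+\a)<\w\cdot(nv'+\a')
\quad\text{for all } (v',\a')\in L_C\setminus\{(v,\a)\}
$$
has a generic solution. This is a finite system of strict linear
inequalities, so it has a generic solution if and only if it has a real one.
By Lemma \ref{lem.FM}, for large $n$ this does not depend on $n$. Let $V_\rho$
be the set of pairs $(v,\a)$, over all chambers, whose system is eventually
solvable. Theorem \ref{thm.1} follows. \qed

\begin{remark}
\label{rem.more}
The proof gives two further facts. First, the coefficient of $R_n$ at the
vertex $nv+\a$ is the power sum $a_{v,\a}(n)$; for $r=1$ compare
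\cite[Thm.1.1(b)]{Ga2}. Second, $(v,1)$ is parallel to an edge of the Newton
polytope of $Q$. Indeed, the jump at $s_v$ is zero unless $q$ has at least two
terms, and $x^\b q(z)$ is the sum of the lightest terms of $Q$ at $s=s_v$.
\end{remark}

\end{document}
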